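\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Solution of the Hurwitz problem for functions\\ with fewer poles than critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a meromorphic function of degree $n$ on a compact Riemann surface of genus $g$, with critical values $z_1,\dots,z_q$. The multiplicities of $f$ at the $p_i$ points lying over $z_i$ form a partition $\Pi_i$ of $n$. The numbers $v_i=n-p_i$ are positive and satisfy
\begin{equation}\label{rh}
v_1+v_2+\dots+v_q=2n-2+2g.
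\end{equation}
Any collection $\Pi=\{\Pi_1,\dots,\Pi_q\}$ of partitions of $n$ with these properties, for an integer $g\ge0$, is called a \emph{passport} of degree $n$ and genus $g$. The Hurwitz existence problem \cite{hu} asks which passports are \emph{realizable}, that is, come from a function $f$. We assume that $q\ge3$ and number the partitions so that
$$p_1\le p_2\le\dots\le p_q,$$
breaking ties arbitrarily. If $z_1=\infty$, then $p_1$ is the number of distinct poles.

Every passport with $p_1=1$ is realizable \cite{t,eks}. Pakovich \cite{p} settled the case $p_1=2$, $g=0$, which is that of Laurent polynomials: there are no exceptions for $q>3$, and there is an explicit list of them for $q=3$. Baroni and Petronio \cite{bp} extended this classification to all genera. For arbitrary $p_1$, Wei \cite{w} (see also \cite{wxz}) proved that a passport of genus zero is realizable if $q\ge p_1+2$, and deduced a special case of a conjecture of Zheng \cite{z}. In another direction, the recent preprint \cite{swz} establishes the realizability of all passports of prime degree.

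In this paper we solve the problem, in every genus, for all passports with
\begin{equation}\label{cond}
v_4+v_5+\dots+v_q\ge p_1-2.
\end{equation}
By \eqref{rh}, this is the same as $p_2+p_3\ge n-2g$. Condition \eqref{cond} holds whenever $q\ge p_1+1$, and hence for all the passports treated in \cite{t,p,bp,w}. It is much weaker than $q\ge p_1+1$, since it counts branching rather than critical values: already for $q=4$ it allows $p_1$ to be arbitrarily large. The answer for $p_1\le2$ is recalled in Section 2, and our main result gives the rest. An exponent in a partition denotes repetition.

\begin{main}
Let $\Pi$ be a passport with $p_1\ge3$ satisfying \eqref{cond}, and let $e$ be the greatest common divisor of the elements of $\Pi_1$. Then $\Pi$ is non-realizable exactly in the following cases, where $m=n/2$:
\begin{enumerate}
\item[1)] $g=0$, and $\Pi_2,\Pi_3$ are, in some order, $\{l^j\}$ and $\{1^{n-j-1},j+1\}$, where $l\ge2$ divides $e$;
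\item[2)] $g=0$, $\Pi_2=\Pi_3=\{2^m\}$, and $\Pi_1$ is not a union of two partitions of $m$;
\item[3)] $g=0$, $\Pi_2=\Pi_3=\{2^m\}$, and some $\Pi_i$ with $i\ge4$ has an element greater than $m/e$;
\item[4)] $g=1$, and $\Pi$ consists of three copies of $\{2^m\}$ and one of
$$\{1,2^{m-2},3\},\quad \{1^{m-1},m+1\}\ (m\text{ even}),\quad
\{1^{m-2},\tfrac{m+1}2,\tfrac{m+3}2\}\ (m\text{ odd});$$
\item[5)] $g=2$, and $\Pi$ consists of three copies of $\{2^m\}$ and one of
$$\{2^{m-4},3,5\},\qquad \{1,3^5\}\ (m=8).$$
\end{enumerate}
\end{main}

The first corollary extends Wei's theorem to all genera.

\begin{corollary}\label{c1}
The only non-realizable passports with $q\ge p_1+2$ are
$$\{2,2\},\dots,\{2,2\},\{1,3\}\qquad\text{and}\qquad\{2^4\},\{2^4\},\{2^4\},\{3,5\}.$$
\end{corollary}

The second settles the case of three poles and more than three critical values.

\begin{corollary}\label{c2}
Put $T=\{1^{n-2},2\}$. The non-realizable passports with $p_1=3$ and $q>3$ are:
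\begin{itemize}
\item $\Pi_1,\{l^j\},\{1^{n-j-1},j+1\},T$, where $l\ge2$ divides all elements of $\Pi_1$;
\item $\Pi_1,\{2^m\},\{2^m\},T$, where $m\notin\Pi_1$;
\item $\{1,2,3\},\{2^3\},\{2^3\},\{2^3\}$ and $\{2,3,5\},\{2^5\},\{2^5\},\{2^5\}$.
\end{itemize}
\end{corollary}

Zheng's conjecture (see \cite[Conjecture 1.1]{w}) says that a passport of composite degree $n\ne4$ is realizable if $q>n/d+1$, where $d$ is the least prime factor of $n$.

\begin{corollary}\label{c3}
Zheng's conjecture holds in every even degree and every genus.
\end{corollary}

The main content of the theorem is its existence part. The obstruction in 1)--3) is the familiar one that $f$ must be a power of another function \cite{eks,pp,sx,mwz,p2}. The first series in 4) and in 5) come from the empty strata of quadratic differentials found by Masur and Smillie \cite{ms}; see also \cite{cz}. We know of no earlier general treatment of the other exceptions in 4) and 5). Passports violating \eqref{cond}, among them those with $q=3$ and $p_1\ge3$, are not classified here.

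Following Edmonds, Kulkarni and Stong \cite{eks}, we lower $q$ by multiplying monodromy permutations, as is also done in \cite{bp,l}. When this leads to a partition with at most two elements, we use \cite{p,bp}. In general it does not, and the new ingredient is Proposition \ref{key}, which realizes triples of partitions of arbitrary lengths when one of them has a dominant element. The results of \cite{w,wxz,swz} are not used.

Section 2 contains the quoted results and three simple lemmas. In Section 3 we show that there are no exceptions with $p_2+p_3>n$. Section 4 deals with the remaining passports and with the corollaries.

\section{Preliminaries and notation}

\subsection{Permutations and coverings}

For a partition $\Lambda$ of $n$ with $p$ elements put $v(\Lambda)=n-p$, and let $r(\Lambda)$ be the number of its elements greater than $1$. The sum of these elements is $v(\Lambda)+r(\Lambda)\le2v(\Lambda)$. In particular, $1\in\Lambda$ if $v(\Lambda)<n/2$. For a collection $\A$ of partitions, $v(\A)$ is the sum of $v$ over its members. Auxiliary passports are written in any order and may contain trivial partitions $\{1^n\}$, which are ignored.

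By the Riemann existence theorem (see \cite{lz}), $\Pi$ is realizable if and only if there are permutations of cycle types $\Pi_1,\dots,\Pi_q$ which have product $1$ and generate a transitive group. In this case the critical values can be placed arbitrarily. Permutations are composed from right to left.

Say that $\A$ \emph{produces} $\Lambda$ if some permutations with the cycle types listed in $\A$ have a product of type $\Lambda$. No transitivity is required. This is so, for instance, if $\A\cup\{\Lambda\}$ is realizable. Replacing a permutation by its factors can only enlarge the generated group, which gives the following rule.

\medskip\noindent\textbf{Substitution.} \emph{If $\A$ produces $\Lambda$ and $\B\cup\{\Lambda\}$ is realizable, then $\A\cup\B$ is realizable.}

\subsection{Three known results}

\begin{known}[{\cite{t}, \cite[Proposition 5.2]{eks}}]\label{A}
A passport containing $\{n\}$ is realizable.
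\end{known}

\begin{known}[Boccara \cite{b}; see also \cite{sx}]\label{B}
A passport $\Lambda_1,\Lambda_2,\{1^{n-d},d\}$ is realizable if its genus is positive, or if the elements of $\Lambda_1\cup\Lambda_2$ have greatest common divisor $1$.
\end{known}

\begin{known}[{\cite{p}, \cite[Theorem 3.1]{bp}}]\label{C}
Up to order, the non-realizable passports containing a partition with two elements are the following, where $m=n/2$:
\begin{enumerate}
\item[(a)] $\{l^j\},\{1^{n-j-1},j+1\},\{s,n-s\}$, where $l,j\ge2$ and $l\mid s$;
\item[(b)] $\{2^m\},\{2^m\},\{s,n-s\}$, where $s\ne m$;
\item[(c)] $\{2^m\},\Lambda,\{m,m\}$, where $\Lambda$ is one of
$$\{1,2^{m-2},3\},\ \ \{1^{m-2},\tfrac{m+1}2,\tfrac{m+3}2\},\ \ \{2^{m-4},3,5\},\ \ \{1^3,3^3\},\ \ \{1,3^5\};$$
\item[(d)] $\{2^m\},\{1^{m-2},\frac m2+1,\frac m2+1\},\{m-1,m+1\}$, where $m\ge4$ is even;
\item[(e)] $\{2^6\},\{3^4\},\{5,7\}$ and $\{3,3\},\{3,3\},\{2,4\}$;
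\item[(f)] $\{2,2\},\dots,\{2,2\},\{1,3\}$ and $\{2^4\},\{2^4\},\{2^4\},\{3,5\}$.
\end{enumerate}
\end{known}

\subsection{Three lemmas}

The first lemma is an explicit form of \cite[Lemma 4.2]{eks}.

\begin{lemma}\label{merge}
Let $\Lambda=\{a_1\ge\dots\ge a_p\}$ and $B$ be partitions of $n$, and put $v=v(B)$. If $v(\Lambda)+v\le n-1$ and $r(B)\le v(\Lambda)+1$, then $\Lambda,B$ produce
$$\{M,a_{v+2},\dots,a_p\},\qquad M=a_1+\dots+a_{v+1}.$$
Consequently, any $\A$ with $v(\A)\le n-1$ produces a partition $\Lambda'$ with $v(\Lambda')=v(\A)$.
\end{lemma}

\begin{proof}
The first inequality means that $v+1\le p$. If $a_{v+1}\ge2$, then $M>2v$. Otherwise $M=v(\Lambda)+v+1$. In both cases $M\ge v+r(B)$, so deleting ones from $B$ gives a partition $B'$ of $M$. By Theorem \ref{A}, the partitions $\{a_1,\dots,a_{v+1}\}$ and $B'$ produce $\{M\}$. Extend the first permutation by cycles of lengths $a_{v+2},\dots,a_p$ and the second by fixed points.

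The condition on $r(B)$ holds whenever $v(B)\le v(\Lambda)$, so the last assertion follows by induction.
\end{proof}

The second lemma is standard. By $l\Lambda$ we mean $\Lambda$ with all elements multiplied by $l$.

\begin{lemma}\label{power}
Suppose that partitions $\Lambda_1,\Lambda_2$ and $\Lambda_{i,j}$, $3\le i\le q$, $1\le j\le l$, of $N$ form a realizable passport. Then the passport
$$l\Lambda_1,\quad l\Lambda_2,\quad \textstyle\bigcup_j\Lambda_{3,j},\quad\dots,\quad\bigcup_j\Lambda_{q,j}$$
of degree $lN$ is realizable. Every realizable passport of genus zero with two partitions of the form $l\Lambda_1,l\Lambda_2$ arises in this way.
\end{lemma}

\begin{proof}
Take a function $F$ with $\Lambda_1,\Lambda_2$ over $0,\infty$ and with $\Lambda_{i,1},\dots,\Lambda_{i,l}$ over the $l$-th roots of $z_i$, and put $f=F^l$. Conversely, a rational function whose zeros and poles have orders divisible by $l$ is an $l$-th power.
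\end{proof}

The third lemma is a variant of a reduction used in \cite{eks,bp}.

\begin{lemma}\label{two}
Let $\A\cup\B$ be a non-realizable passport with $v(\A)\ge n-1$ and $v(\B)\ge n-1$. Then one of $\A,\B$ consists of copies of $\{2^{n/2}\}$. Unless $n=4$, it consists of exactly two copies.
\end{lemma}

\begin{proof}
By Theorem \ref{A}, $n\ge3$. The numbers $v(\A)$ and $v(\B)$ have the same parity. Put $\Lambda=\{n\}$ if it is the parity of $n-1$, and $\Lambda=\{1,n-1\}$ otherwise. Then $\A\cup\{\Lambda\}$ and $\B\cup\{\Lambda\}$ are passports, and by substitution one of them is non-realizable. Hence $\Lambda=\{1,n-1\}$, and the assertion is read off from Theorem \ref{C}.
\end{proof}

\section{Passports with $p_2+p_3>n$}

For a permutation $\rho$ and a set $Y$, let $\rho_Y$ be the permutation of $Y$ obtained by erasing all other points from the cycles of $\rho$. If $\tau$ moves only points of $Y$, then $(\rho\tau)_Y=\rho_Y\tau$, and $\rho$ and $\rho\tau$ have the same cycles disjoint from $Y$.

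We begin with a version of Theorem \ref{A} with a marked point.

\begin{lemma}\label{point}
Let $\rho$ be a permutation of a finite set $X$ with $k$ cycles, and let $x\in X$. Let $b_1,\dots,b_t\ge2$, $t\ge1$, be integers such that $\sum b_i\le|X|$ and $\sum(b_i-1)-(k-1)$ is even and non-negative. Then there is a permutation $\tau$ of $X$, with non-trivial cycles of lengths $b_1,\dots,b_t$, such that $x$ lies in the first of them and $\rho\tau$ has a single cycle.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, Theorem \ref{A} gives $\tau$ without the condition on $x$. Conjugation by a power of $\rho$ then secures this condition.

Let $k\ge2$. Choose $y$ in a longest cycle among those not containing $x$. The permutation $\rho'=\rho\,(x\,y)$ has $k-1$ cycles. We look for $\tau$ in the form $(x\,y)\tau'$.

If $b_1\ge3$, obtain $\tau'$ by induction from $\rho'_Y$, where $Y=X\setminus\{y\}$, the point $x$, and the numbers $b_1-1,b_2,\dots,b_t$. If $b_1=2$ and $t=1$, then $k=2$ and we take $\tau'=1$.

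If $b_1=2$ and $t\ge2$, then $|X|\ge k-1+t>k$, so $\rho\ne1$. By the choice of $y$, the cycle of $\rho'$ through $x$ and $y$ has a third point. Thus $Y=X\setminus\{x,y\}$ meets every cycle of $\rho'$. We obtain $\tau'$ by induction from $\rho'_Y$, any point of $Y$, and $b_2,\dots,b_t$.
\end{proof}

\begin{proposition}\label{key}
Let $\Delta,B,\{M,a_1,\dots,a_h\}$ be a passport of any genus. Suppose that for some integer $c\ge2$ we have
$$a_1,\dots,a_h\le c,\qquad M\ge c\,(v(B)+1).$$
Then the passport is realizable.
\end{proposition}

\begin{proof}
Fix a permutation $\pi$ of type $\Delta$. We build a permutation $\sigma$ of type $B$, starting from $\sigma=1$ and multiplying on the right by transpositions, and we follow the product $\rho=\pi\sigma$. We first cut off cycles of $\rho$ of lengths $a_1,\dots,a_h$, and then unite all the other cycles.

The cycles already cut off are called \emph{closed}, and the others \emph{open}. Each open cycle carries a \emph{tape}, which is a sequence of consecutive points of this cycle, all fixed by $\sigma$. Initially all cycles are open and each tape is a whole cycle.

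A cycle of $\sigma$ of length $b\ge2$ is created in a \emph{round}. We remove from some tape its first point $x$, called the \emph{pivot}, and multiply by $b-1$ transpositions $(x\,y)$ with distinct points $y$ taken from tapes. Their product is a $b$-cycle disjoint from the earlier ones. During the round, the tape $y_1,\dots,y_s$ of the cycle containing $x$ begins immediately after $x$; it may be empty. Two moves are allowed.
\begin{itemize}
\item \emph{Cut.} Let $a$ be the next length to be cut off, and suppose that $s\ge a$. Multiply by $(x\,y_a)$. The cycle $(y_1\dots y_a)$ splits off and becomes closed. The new tape is $y_{a+1},\dots,y_s$.
\item \emph{Join.} Let $u_1,\dots,u_d$ be the tape of another open cycle. Multiply by $(x\,u_1)$. The two cycles unite, and the tape of the united cycle is declared to be $u_2,\dots,u_d$.
\end{itemize}

At any moment let $k$ be the number of open cycles and $L$ the total length of the tapes. Let $h'$ be the number of the $a_i$ not yet cut off, $S$ their sum, and $v$ the number $v(B)$ minus the number of transpositions used. By \eqref{rh}, initially
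\begin{equation}\label{inv}
v=k+h'-1+2g,
\end{equation}
and both moves preserve this equality. Put
$$R=L-S-c(v+1).$$
Initially $R\ge0$ by hypothesis. Choosing a pivot changes $R$ by $-1$, a cut changes it by $c$, and a join by $c-s-1$. Moreover, \eqref{inv} gives
\begin{equation}\label{long}
L\ge 1+c(k+1)\ge ck+3\qquad\text{whenever }R\ge0\text{ and }h'\ge1.
\end{equation}

We claim that we can proceed until $h'=0$ in such a way that, after each completed round, $R\ge0$ and all tapes are non-empty. We stop as soon as $h'=0$, even within a round. Suppose that a new round is to begin and $h'\ge1$. By \eqref{inv}, some elements of $B$ greater than $1$ are still unused.

\smallskip\emph{Case 1: some unused element $b$ is at least $3$.} By \eqref{long}, some tape has length at least $c+1$. Take the pivot there and make a cut. Now $R\ge c-1\ge1$. At each further move except the last, cut if $s\ge a$ and join otherwise. These moves do not decrease $R$. At the last move, cut if $s>a$ and join otherwise. This decreases $R$ by at most $1$.

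Whenever a join is prescribed we have $s\le c$. So by \eqref{long} another tape has length at least $c+1$, and we use that tape. Thus all the moves are possible, and the last one leaves a non-empty tape.

\smallskip\emph{Case 2: no unused element exceeds $2$, and some tape has length at least $a+2$.} Take the pivot on this tape and make one cut.

\smallskip\emph{Case 3: no unused element exceeds $2$, and all tapes have length at most $a+1$.} By \eqref{long}, we have $a=c$ and there are two tapes $x_0,\dots,x_c$ and $y_0,\dots,y_c$. By \eqref{inv}, $v\ge2$. Here we replace two rounds by a single step.

Multiplication by $(x_0\,y_c)$ unites the two cycles into one, in which the points $y_0,\dots,y_c,x_1,\dots,x_c$ are consecutive. Since $c\ge2$, the transposition $(y_{c-1}\,x_{c-1})$ is disjoint from $(x_0\,y_c)$. Multiplication by it cuts off the cycle $(y_c\,x_1\dots x_{c-1})$ of length $a$. We regard $x_0$ and $y_{c-1}$ as pivots and take $y_0,\dots,y_{c-2}$ as the new tape. Equality \eqref{inv} is preserved. Also $L$ drops by $c+3$, $S$ by $c$, and $v$ by $2$, so $R$ grows by $2c-3>0$.

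\smallskip
This proves the claim, and shows that $R\ge0$ when we stop. If at that moment $v=0$, then $k=1$ by \eqref{inv}, and we put $\tau=1$. Otherwise let $X$ be the union of the tapes, and list the unused elements of $B$ greater than $1$. If we stopped within a round with $d\ge1$ moves left, add its pivot $x$ to $X$ and put $d+1$ at the head of the list.

The set $X$ meets every open cycle and no closed one. The list $b_1,\dots,b_t$ satisfies $\sum(b_i-1)=v$ and $\sum b_i\le2v\le L\le|X|$. By \eqref{inv}, Lemma \ref{point} applies to $\rho_X$, with $x$ as the marked point if the round is unfinished. Let $\tau$ be the permutation it provides.

Then $\sigma\tau$ has type $B$. Indeed, the only non-trivial cycles of $\sigma$ and $\tau$ which can meet are the two through $x$, and these share only $x$ and multiply to a cycle of the required length. The product $\pi\sigma\tau$ consists of the closed cycles and one further cycle, necessarily of length $M$. This cycle contains all the pivots. Every closed cycle has a point lying in the same cycle of $\sigma\tau$ as a pivot. Hence $\pi$ and $\sigma\tau$ generate a transitive group.
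\end{proof}

\begin{theorem}\label{big}
Every passport with $p_2+p_3>n$ is realizable.
\end{theorem}

\begin{proof}
The hypothesis says that $v_2+v_3\le n-1$. So for $i\ge3$ we have $v_i<n/2$ and $1\in\Pi_i$. We use induction on $q$. If $q=3$, then $v_1\ge n-1$ by \eqref{rh}, and Theorem \ref{A} applies.

Let $q=4$. By Lemma \ref{merge}, $\Pi_2$ and $\Pi_3$ produce $\Lambda=\{M,a_1,\dots,a_h\}$, where $M$ is the sum of the $v_3+1$ largest elements of $\Pi_2$ and the $a_i$ are its other elements. Since $v(\Lambda)=v_2+v_3$, the triple $\Pi_1,\Pi_4,\Lambda$ is a passport, and it suffices to realize it. If no $a_i$ exceeds $1$, Theorem \ref{B} applies because $1\in\Pi_4$. Otherwise put $c=\max a_i\ge2$. Then $M\ge c(v_3+1)\ge c(v_4+1)$, and Proposition \ref{key} applies.

Let $q\ge5$. If $v_1+v_q\le n-1$, replace $\Pi_1,\Pi_q$ by one partition using Lemma \ref{merge}. If instead $v_2+v_{q-1}+v_q\le n-1$, do the same with $\Pi_{q-1},\Pi_q$. In either case the new passport has a member such that any two of the other members have total $v$ at most $n-1$. After renumbering it therefore satisfies the hypothesis, and we conclude by induction and substitution.

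If neither inequality holds, then both $\{\Pi_2,\Pi_{q-1},\Pi_q\}$ and $\{\Pi_1,\Pi_3,\dots,\Pi_{q-2}\}$ have total $v$ at least $n$. Each includes a partition containing $1$, so $\Pi$ is realizable by Lemma \ref{two}.
\end{proof}

\section{Passports with $p_2+p_3\le n$}

In the lemmas of this section, $\Pi$ denotes a passport satisfying \eqref{cond} with $p_1\ge3$ and $p_2+p_3\le n$. In particular, $n\ge2p_1\ge6$. We put $w=v_4+\dots+v_q$ and start with the case of equality in \eqref{cond}.

\begin{lemma}\label{equal}
The passports 1) are non-realizable. Any other non-realizable $\Pi$ with $w=p_1-2$ has $g=0$ and $\Pi_2=\Pi_3=\{2^m\}$.
\end{lemma}

\begin{proof}
If a passport 1) were realizable, Lemma \ref{power}, applied to $\Pi_1$ and $\{l^j\}$, would make $j+1$ an element of a partition of $j$.

Now let $\Pi$ be non-realizable with $w=p_1-2$. Call an element $s\in\Pi_1$ \emph{admissible} if $n-s\ge2w$. For such $s$, remove $s$ from $\Pi_1$ and remove $s$ ones from each $\Pi_i$, $i\ge4$. The resulting partitions of $n-s$ have total $v$ equal to
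$$n-s-(p_1-1)+w=n-s-1,$$
so they produce $\{n-s\}$ by Theorem \ref{A}. Thus $\Pi_1,\Pi_4,\dots,\Pi_q$ produce $\{s,n-s\}$. By substitution, the passport $\Pi_2,\Pi_3,\{s,n-s\}$, which has genus $g$, is listed in Theorem \ref{C}.

The least element $s$ of $\Pi_1$ satisfies $n-s\ge n(p_1-1)/p_1\ge2(p_1-1)$, so it is admissible. Since $s\le n/3$ and $p_2,p_3\ge3$, only (a) and (b) can occur. Both have genus zero, and (b) is the asserted conclusion.

In case (a), suppose that some element of $\Pi_1$ is not divisible by $l$, and let $s'$ be the least such element. If $s'=1$, it is admissible by the above. Otherwise all elements of $\Pi_1$ are at least $2$, so $n-s'\ge2(p_1-1)$ and $s'$ is again admissible. But $\Pi_2,\Pi_3,\{s',n-s'\}$ is not listed in Theorem \ref{C}. This contradiction shows that $\Pi$ is of type 1).
\end{proof}

To \emph{distribute} some numbers among several partitions of $N$ means to divide them into groups, possibly empty, with sums at most $N$, and to complete each group by ones.

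\begin{lemma}\label{bins}
Let $\Lambda_1,\Lambda_2$ be partitions of $N$ such that the elements of $\Lambda_1\cup\Lambda_2$ have greatest common divisor $1$. Let $2\le b_1\le\dots\le b_t\le N$ be integers, put $W=\sum(b_i-1)$, and suppose that
$$v(\Lambda_1)+v(\Lambda_2)+W=2N-2.$$
Then the $b_i$ can be distributed among four partitions of $N$ which form a realizable passport together with $\Lambda_1,\Lambda_2$. If $W\le N-1$, two partitions suffice.
\end{lemma}

\begin{proof}
Let $i$ be the largest index for which $u=\sum_{j\le i}(b_j-1)\le N-1$. Divide $b_1,\dots,b_i$ into two groups whose cardinalities $t_1,t_2$ differ by at most one, and let $u_1,u_2$ be their contributions to $u$. Then $t_1\le u_2+1$ and $t_2\le u_1+1$. So the sums $u_1+t_1$ and $u_2+t_2$ of the groups are at most $u+1\le N$, and we obtain partitions $B_1,B_2$. By the same inequalities and Lemma \ref{merge}, they produce $H=\{1^{N-u-1},u+1\}$. If $W\le N-1$, then $u=W$ and Theorem \ref{B} finishes the proof.

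Otherwise put $x=b_{i+1}-1$. Then $u+x\ge N$, and hence $W-u\le N-2+x$. If only one number remains, let it define $B_4$, and let $B_3$ be trivial. If more remain, divide them into groups of cardinalities $t_3,t_4$ with $1\le t_4\le t_3\le t_4+1$. Each remaining number is at least $x+1$, so the sum of the third group is at most
$$W-u-t_4x+t_3\le N-2-(t_4-1)+t_3\le N.$$
Likewise, the sum of the fourth is at most $N-2-(t_3-1)+t_4\le N-1$.

In either case we obtain partitions $B_3,B_4$ such that $v(B_4)\ge x$, and either $1\in B_4$ or $B_4=\{N\}$. Now
$$v(\Lambda_1)+v(\Lambda_2)+v(B_3)=2N-2-u-v(B_4)\le N-2.$$
By Lemma \ref{merge}, $\Lambda_1,\Lambda_2,B_3$ produce a partition $\Lambda$ such that $\Lambda,B_4,H$ is a passport. It is realizable by Theorem \ref{A} or \ref{B}, and we substitute twice.
\end{proof}

\begin{lemma}\label{square}
Let $g=0$ and $\Pi_2=\Pi_3=\{2^m\}$. Then $\Pi$ is realizable if and only if neither 2) nor 3) holds.
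\end{lemma}

\begin{proof}
Suppose that $\Pi$ is realizable. By Lemma \ref{power} with $l=2$, each of $\Pi_1,\Pi_4,\dots,\Pi_q$ splits into two partitions of $m$, and the halves form a realizable passport of genus zero. Apply the lemma again, with $l=e$, to the two halves of $\Pi_1$. It shows that the elements of $\Pi_4,\dots,\Pi_q$ do not exceed $m/e$.

Conversely, suppose that neither 2) nor 3) holds. Write $\Pi_1=e\Lambda_1\cup e\Lambda_2$, where $\Lambda_1,\Lambda_2$ are partitions of $N=m/e$. By \eqref{rh}, $w=p_1-2$, so $v(\Lambda_1)+v(\Lambda_2)+w=2N-2$. If $e=1$, then moreover $w<p_1\le N$. Thus, for every $e$, Lemma \ref{bins} distributes the elements of $\Pi_4,\dots,\Pi_q$ greater than $1$ among partitions $B_1,\dots,B_{2e}$ of $N$ which form a realizable passport with $\Lambda_1,\Lambda_2$.

Let $B_{i,j}$ be the partition of $N$ whose elements greater than $1$ are those of $B_j$ coming from $\Pi_i$. Taking permutations with disjoint supports, we see that $B_{4,j},\dots,B_{q,j}$ produce $B_j$. So $\Lambda_1,\Lambda_2$ and all the $B_{i,j}$ form a realizable passport, and $\bigcup_jB_{i,j}=\Pi_i$.

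Lemma \ref{power} with $l=e$ now realizes a passport of degree $m$ consisting of two halves of each of $\Pi_1,\Pi_4,\dots,\Pi_q$. A second application, with $l=2$ and with trivial partitions over $0$ and $\infty$, realizes $\Pi$.
\end{proof}

We turn to the case of strict inequality in \eqref{cond}.

\begin{lemma}\label{strict}
If $w\ge p_1-1$ and $\Pi$ is non-realizable, then $\Pi$ is of type 4) or 5).
\end{lemma}

\begin{proof}
We have $v_2+v_3\ge n$ and $v_1+w\ge n-1$. By Lemma \ref{two}, $\Pi$ consists of two copies of $\{2^m\}$ and a collection $\B$ with $v(\B)\ge n-1$. By parity, $v(\B)\ge n$. The two copies produce $\{m,m\}$ by Theorem \ref{C}, so $\B\cup\{\{m,m\}\}$ is a non-realizable passport. All members of $\B$ have at least three elements. Hence this passport is of type (c), or of type (a) with $j$ even.

These possibilities give 4) and 5), together with two further cases:
$$\B=\{\{2^6\},\{1^3,3^3\}\},\qquad \B=\{\{l^j\},\{1^{n-j-1},j+1\}\},\quad l\ge3,\ j\text{ even}.$$
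The passport $\{2^3\},\{2^3\},\{3,3\},\{1^3,3\}$ is realizable by Theorem \ref{C}. In the second case $m=lj/2\ge j+1$, and $\{l^{j/2}\},\{l^{j/2}\},\{1^{m-j-1},j+1\}$ is a passport of genus one, realizable by Theorem \ref{B}. In both cases Lemma \ref{power}, with exponent $2$ and trivial partitions over $0$ and $\infty$, realizes $\Pi$. So these two cases do not occur.
\end{proof}

It remains to show that the passports 4) and 5) are non-realizable. We denote by $\Lambda$ the member of such a passport which differs from $\{2^m\}$. For the next lemma compare \cite{ms,cz}.

\begin{lemma}\label{diff}
The passports with $\Lambda=\{1,2^{m-2},3\}$ or $\Lambda=\{2^{m-4},3,5\}$ are non-realizable.
\end{lemma}

\begin{proof}
Take a realization with finite critical values, and pull back the quadratic differential $dz^2/\prod_{i=1}^4(z-z_i)$. The result has order $a-2$ at a point of multiplicity $a$ over some $z_i$, and has no other zeros or poles. So its divisor is $P-Q$ in the first case and $3P+Q$ in the second, with $P\ne Q$.

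In the first case, division by the square of a holomorphic form gives a function of degree one on a torus, which is absurd. In the second case the surface has genus two, and the divisor of a holomorphic quadratic differential is a sum of two fibres of the hyperelliptic map. These would be $2P$ and $P+Q$, whereas distinct fibres are disjoint.
\end{proof}

For the other passports we use graphs. Let $\sigma_1\sigma_2\sigma_3\sigma_4=1$ be a realization in which $\sigma_4$ has type $\Lambda$. The pair $\sigma_3,\sigma_4$ defines a graph $\Gamma$ with $m$ edges and vertex valencies $\Lambda$, each component of which is cellularly embedded in a closed oriented surface \cite{lz}. The lengths of the faces are the cycle lengths of $\sigma_3\sigma_4=(\sigma_1\sigma_2)^{-1}$.

Since $\sigma_1,\sigma_2$ are involutions without fixed points, each orbit of $\langle\sigma_1,\sigma_2\rangle$ consists of two cycles of $\sigma_1\sigma_2$ of the same length. Thus \emph{the faces of $\Gamma$ are matched in pairs of equal length}. Let $G$ be the graph whose vertices are the components of $\Gamma$ and whose edges are these pairs. By transitivity, $G$ is connected. Recall also that a connected plane graph is bipartite if all its faces have even length.

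\begin{lemma}\label{torus}
The second and third series in 4) are non-realizable.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $\kappa$ components, of total genus $\gamma$. It has $m$ vertices and $m$ edges, so by Euler's formula $G$ has $\kappa-\gamma$ edges. Hence $\gamma\le1$.

Call a vertex \emph{heavy} if its valency exceeds $1$, and call a component heavy if it contains such a vertex. Every other component is a single edge, whose face is matched with a face of length $2$ of a heavy component. Let $t$ be the number of these pairs, and call the remaining $2(\kappa-t-\gamma)$ faces \emph{free}.

Suppose first that there is only one heavy component $C$. If $\gamma=1$, all its faces have length $2$. Then $C$ has as many faces as edges, so its Euler characteristic is positive, a contradiction. Thus $C$ is a plane graph with two free faces of the same length $a$, and $2m=2a+4t$. In particular, $a\equiv m\pmod2$.

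For the second series $a$ is even, so $C$ is bipartite. But $C$ has a circuit, and with only one heavy vertex this circuit is a loop, a contradiction.

For the third series $a$ is odd. Eliminate the faces of length $2$ one at a time by deleting one of their two edges. This preserves the other face lengths and leaves a plane graph $C'$ with two faces of length $a$. Its unique circuit has odd length and passes only through the two heavy vertices. So it is a loop at one of them, say $x$. Let $y$ be the other. Each deleted edge was parallel to a remaining one, so it was a loop at $x$ or joined $x$ to $y$. Since the original valencies differ by one, the valencies in $C'$ satisfy $d_x\le d_y+1$. The face containing $y$ has length at least $1+2d_y$. The other face has length at most $1+2(d_x-3)$, which is smaller. This is a contradiction.

Suppose now that there are two heavy components, which can happen only for the third series. Each has one heavy vertex. Neither is a star, since a face of length at least $m+1$ cannot be matched. So a heavy component of genus zero has a loop, and therefore at least two faces of odd length, which are free.

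If $\gamma=1$, there are only two free faces. Both lie in the heavy component of genus zero, and $G$ is disconnected. So $\gamma=0$, and each heavy component has exactly two free faces. As $G$ is connected, their lengths $a,b$ are the same for both components. A heavy component with $t'$ further faces has $(a+b)/2+t'$ edges, of which $t'+1$ are loops. Its heavy vertex thus has valency $(a+b)/2+2t'+1$. The two heavy valencies then have the same parity, whereas they differ by one.
\end{proof}

\begin{lemma}\label{sporadic}
The passport with $\Lambda=\{1,3^5\}$ is non-realizable.
\end{lemma}

\begin{proof}
Every face length must occur in $\Gamma$ an even number of times. Every component has an even number of vertices, since all valencies are odd.

A component with valencies $\{1,3\}$ has faces $\{1,3\}$. A component with valencies $\{3,3\}$ has faces $\{2,2,2\}$, $\{1,1,4\}$ or $\{6\}$. There are five connected trivalent graphs with four vertices, and their plane embeddings give the well-known list of faces (cf.\ \cite{be})
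\begin{equation}\label{six}
\{3^4\},\ \{2,2,4,4\},\ \{1,1,5,5\},\ \{1,2,3,6\},\ \{1,1,2,8\},\ \{1,1,1,9\}.
\end{equation}
A plane component with valencies $\{1,3^3\}$ or $\{1,3^5\}$ has a face of odd length, because its valencies cannot be divided into two groups with equal sums. It arises from a plane trivalent graph by attaching a pendant edge at the middle of an edge. This operation adds $4$ to one face length, or adds $3$ and $1$ to two of them.

There are four possibilities for the valencies of the components.
\begin{itemize}
\item $\{1,3\},\{3,3\},\{3,3\}$. Then the face length $3$ occurs only once.
\item $\{1,3\},\{3^4\}$. The second component has two or four faces, of total length $12$. They must be $\{1,3,4,4\}$, which is not in \eqref{six}.
\item $\{1,3^3\},\{3,3\}$. The first component has one or three faces, of total length $10$. They must be $\{2,4,4\}$, $\{2,2,6\}$ or $\{3,3,4\}$. The first two have no odd element, and the third does not arise from $\{2,2,2\}$ or $\{1,1,4\}$.
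\item $\{1,3^5\}$. There are two or four faces. Theorem \ref{C} excludes $\{8,8\}$, so the faces are $\{1,1,7,7\}$ or $\{3,3,5,5\}$. Undoing the operation gives one of $\{1,1,3,7\}$, $\{1,1,4,6\}$, $\{1,3,3,5\}$, $\{2,3,3,4\}$, $\{2,2,3,5\}$. None of them is in \eqref{six}.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{small}
A passport satisfying \eqref{cond} with $p_1\ge3$ and $p_2+p_3\le n$ is non-realizable if and only if it is of one of the types 1)--5).
\end{theorem}

\begin{proof}
By Lemmas \ref{equal}, \ref{square} and \ref{strict}, there are no other exceptions. By Lemmas \ref{equal}, \ref{square} and \ref{diff}--\ref{sporadic}, all the listed passports are non-realizable.
\end{proof}

All the passports 1)--5) have $p_2+p_3\le n$, so Theorems \ref{big} and \ref{small} together prove the main theorem.

\begin{proof}[Proof of the corollaries]
Note that $w\ge q-3$. The passports 1)--3) have $w=p_1-2$, and the passports 4), 5) have $q=4$. So all of them satisfy $q\le p_1+1$. Together with Theorems \ref{A} and \ref{C}, this gives Corollary \ref{c1}.

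If $p_1=3$ and $q>3$, then \eqref{cond} holds. In 1)--3) we have $w=1$, so $q=4$ and $\Pi_4=T$. A partition with three elements splits into halves exactly when it contains $m$. In that case $m/e\ge2$, so 3) adds nothing to 2). In 4) and 5) we must have $m=3$ and $m=5$ respectively. This gives Corollary \ref{c2}.

Finally, let $n\ge6$ be even and $q\ge n/2+2$. If $p_1>n/2$, apply Theorem \ref{big}. Otherwise $q\ge p_1+2$, and the exceptions of Corollary \ref{c1} do not satisfy the present assumptions. This gives Corollary \ref{c3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} F. Baroni, C. Petronio, \emph{Solution of the Hurwitz problem with a length-2 partition}, Illinois J. Math. 68 (2024), 479--511.

\bibitem{be} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\mathbb P^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982), 657--660.

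\bibitem{b} G. Boccara, \emph{Cycles comme produit de deux permutations de classes donn\'ees}, Discrete Math. 38 (1982), 129--142.

\bibitem{cz} P. Corvaja, U. Zannier, \emph{On the existence of covers of $\mathbb P_1$ associated to certain permutations}, Rend. Lincei Mat. Appl. 29 (2018), 289--296.

\bibitem{eks} A. Edmonds, R. Kulkarni, R. Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

\bibitem{hu} A. Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. 39 (1891), 1--60.

\bibitem{lz} S. Lando, A. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{l} X. Liu, T. Sun, B. Xu, Y. Ye, Y. Zhou, \emph{Reduction of Zieve's conjecture on the Hurwitz existence problem to three branch points}, arXiv:2609.23663.

\bibitem{ms} H. Masur, J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993), 289--307.

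\bibitem{mwz} Y. Meng, Z. Wei, C. Zhou, \emph{Existence of branched covers $S^2\to S^2$ with prescribed branching data}, arXiv:2411.08336.

\bibitem{p} F. Pakovich, \emph{Solution of the Hurwitz problem for Laurent polynomials}, J. Knot Theory Ramifications 18 (2009), 271--302.

\bibitem{p2} F. Pakovich, \emph{Hurwitz existence problem and fiber products}, arXiv:2408.10874.

\bibitem{pp} E. Pervova, C. Petronio, \emph{On the existence of branched coverings between surfaces with prescribed branch data, I}, Algebr. Geom. Topol. 6 (2006), 1957--1985.

\bibitem{swz} J. Song, H. Wen, Z. Zhang, \emph{The Hurwitz existence problem in prime degree}, arXiv:2609.20572.

\bibitem{sx} J. Song, B. Xu, \emph{On rational functions with more than three branch points}, arXiv:1510.06291.

\bibitem{t} R. Thom, \emph{L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology 3 (1965), suppl. 2, 297--307.

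\bibitem{w} Z. Wei, \emph{Structure and realizability for rational maps}, arXiv:2511.06784.

\bibitem{wxz} Z. Wei, M. Xing, X. Zhao, \emph{A new proof of Wei's theorem}, arXiv:2610.25838.

\bibitem{z} H. Zheng, \emph{Realizability of branched coverings of $S^2$}, Topology Appl. 153 (2006), 2124--2134.

\end{thebibliography}

\end{document}
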